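# Bayesian Truthful Mechanisms Attain Almost the Full Maximin Share

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the allocation of indivisible goods among $n$ strategic agents with additive values and no payments, where every realized allocation must give each agent a fraction of her maximin share (MMS). Without incentives, the best such fraction $\alpha_n$ tends to $1$ as $n$ grows. Mechanisms that are truthful in expectation are known to reach $1/6$ and cannot exceed $9/10$.

We show that this gap disappears under Bayesian incentive compatibility (BIC) with neutral priors, which include i.i.d. item values from agent-specific distributions. For all large $n$ and any number of goods, we give a mechanism that is exactly BIC and guarantees $\alpha_n-3n^{-1/20}=1-o(1)$ of the MMS on every profile and in every outcome. The mechanism does not need to know the prior. For each fixed $n\ge5$ and sufficiently many goods, we obtain $7/9$. The main tool turns a procedure that is fair with high probability into one that is always fair, while leaving every agent's interim allocation probabilities unchanged.

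Finally, we show that Pareto optimality cannot be added. Under some neutral priors, no BIC mechanism is Pareto optimal and guarantees a positive fraction of the MMS, or envy-freeness up to one good.

## 1 Introduction

An agent's maximin share is the value she can secure by splitting the goods into $n$ bundles and taking the worst one [Budish 2011]. Allocations that give everyone her full share need not exist [Kurokawa et al. 2018], but one can come close. A $7/9$ fraction is always attainable [Huang and Zhou 2025], and the attainable fraction tends to $1$ as the number of agents grows [Feige and Grinberg 2026; Lin et al. 2026].

These results take the agents' values as given. When values are private, much less is possible. For two agents, deterministic truthful mechanisms that allocate all goods guarantee only a vanishing fraction of the MMS [Amanatidis et al. 2017a]. Randomization helps, and a mechanism that is truthful in expectation (TIE) can guarantee $1/6$ in every outcome [Ma et al. 2026]. However, Babaioff and Frosh [2026] proved that no TIE mechanism exceeds $9/10$, for any $n\ge3$.

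Dominant strategies protect against an agent who knows exactly what everyone else wants. The standard alternative is Bayesian incentive compatibility, where she knows only a prior. Gkatzelis et al. [2024] showed that this relaxation is useful when the prior treats the goods symmetrically: round robin is then BIC. But round robin guarantees only $1/n$ of the MMS. To our knowledge, the best guarantee known for BIC mechanisms and general $n$ is the $1/6$ that they inherit from TIE mechanisms.

This leaves the Bayesian form of the question that Babaioff and Frosh answered for dominant strategies. Under symmetric priors, can a truthful mechanism guarantee as much of the maximin share as an algorithm that is simply told the values?

### 1.1 Our Contribution

We show that the answer is yes, up to a vanishing term, when there are many agents. Let $\alpha_n$ be the best MMS fraction attainable for $n$ agents without incentives. The prior enters only the incentive constraint. Our fairness guarantees hold on every profile, including those of probability zero.

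We first treat a fixed number of agents and many goods. Here we obtain a BIC mechanism with guarantee $\min\{\alpha_n,\,1-1/n-\gamma\}$ for any $\gamma>0$ (Theorem 1). This is at least $7/9$ for $n\ge5$ and small $\gamma$.

Our main result covers every number of goods. For all large $n$, there is a BIC mechanism with guarantee $\alpha_n-3n^{-1/20}$ (Theorem 2). This tends to $1$, so it passes the $9/10$ limit on TIE mechanisms. Ezra and Garbuz [2026] proved that $1-\alpha_n=\Omega(1/\log^2n)$. The loss due to incentives is therefore of lower order than the loss due to indivisibility.

Both theorems follow one plan. We start from a procedure that uses only rankings, is BIC, and is fair with high probability. When it fails, we substitute a fair allocation. The substitution depends on cardinal values, so it creates small incentives to lie. We cancel these exactly by adjusting what happens when the procedure succeeds. The hardest case is when $n$ divides $m$ and bundles are small, because there may then be no spare item to adjust with. We handle it by offering a trade that attracts only agents who can afford to give up an item.

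Finally, we show that these mechanisms cannot be made Pareto optimal (Theorem 3). The same proof rules out the combination of BIC, Pareto optimality and envy-freeness up to one good (EF1) under neutral priors, which the results of Gkatzelis et al. [2024] left open.

### 1.2 Related Work

**Truthfulness and maximin shares.** Amanatidis et al. [2016] initiated the study of truthful MMS approximation. They also showed that rankings alone cannot guarantee more than $1/H_n$, so our mechanisms must use cardinal values. For TIE mechanisms, the guarantee rose from $1/n$ [Bu and Tao 2025] to $\Omega(1/\log n)$ [Babaioff et al. 2026] and then to $1/6$ [Ma et al. 2026]. The $9/10$ bound of Babaioff and Frosh [2026] uses a single deviation from a profile of identical valuations. One version of their paper also reports a constant separation for BIC. By Theorem 2, no constant separation holds for large $n$ under neutral priors.

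**Bayesian incentives.** A symmetric ordinal rule is BIC under symmetric priors if it awards higher-ranked items with higher probability. This argument appears in Dasgupta and Mishra [2022], Gkatzelis et al. [2024], and Halpern et al. [2026], and Lemma 2 extends it to rules that also read cardinal values. Gkatzelis et al. rule out BIC mechanisms that are EF1 and *fractionally* Pareto optimal. Bu and Tao [2025] rule out TIE mechanisms that are EF1 and Pareto optimal. Theorem 3 weakens the efficiency requirement of the first result and the incentive requirement of the second.

**Random instances.** Kurokawa et al. [2016] and Amanatidis et al. [2017b] show that exact MMS allocations exist with high probability for random values. Manurangsi and Suksompong [2020] find fair allocations through matchings in random graphs, as we do in Lemma 6. Our procedures must work for arbitrary sorted values, with only the order of the items being random.

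## 2 Model

There are $n\ge2$ agents and a set $M$ of $m$ goods. Agent $i$ has an additive valuation $v_i\in\mathbb R^m_{\ge0}$. An *allocation* $(A_1,\dots,A_n)$ is a partition of $M$. The *maximin share* of a valuation $v$ is
$$\mu(v)=\max_{(P_1,\dots,P_n)}\ \min_k\ v(P_k),$$
where the maximum is over allocations. An allocation is *$\beta$-MMS* if $v_i(A_i)\ge\beta\mu(v_i)$ for all $i$.

Let $\alpha_n\le1$ be the largest $\beta$ such that every instance with $n$ agents has a $\beta$-MMS allocation. It is known that $\alpha_n\ge7/9$ [Huang and Zhou 2025] and that $\alpha_n\to1$ [Feige and Grinberg 2026; Lin et al. 2026]. Our proofs use only the definition of $\alpha_n$.

A *mechanism* maps reported valuations to a lottery over allocations. It *guarantees $\beta$-MMS* if, on every profile, every allocation in its support is $\beta$-MMS.

Valuations are drawn independently from distributions $\mathcal D_1,\dots,\mathcal D_n$. This prior is *neutral* if each $\mathcal D_i$ is invariant under permutations of the goods. The distributions may differ across agents, and one agent's values may be correlated across goods. A mechanism is *BIC* if, for all $i$, $v_i$ and $v_i'$,
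$$\mathbb E\big[v_i(A_i(v_i,v_{-i}))\big]\ \ge\ \mathbb E\big[v_i(A_i(v_i',v_{-i}))\big].$$
The expectation is over $v_{-i}$ and the mechanism's randomness.

We split a valuation into two parts. Its *shape* $w$ lists its values in non-increasing order. Its *ranking* $\sigma$ lists the goods in that order, with ties broken uniformly at random, so that $\sigma(t)$ is worth $w_t$. Under a neutral prior, the rankings are uniform, mutually independent, and independent of the shapes. We write $w[c]=w_1+\dots+w_c$ and $q=\lfloor m/n\rfloor$.

**Lemma 1.** *Let $w$ be a shape and $\mu=\mu(w)$.*

1. *$\sum_{t\ge b}w_t\ge(n-b+1)\mu$ for $1\le b\le n$.*
2. *$w[q]\ge\mu$.*
3. *If $(c+1)(n-K)>m$, then any $c$ of the top $K$ goods are together worth at least $\mu$.*

*Proof.* Fix a partition attaining $\mu$. At least $n-b+1$ bundles avoid the top $b-1$ goods, which gives (1). Some bundle has at most $q$ goods, which gives (2). For (3), at least $n-K$ bundles avoid the top $K$ goods. One of them has at most $c$ goods, each worth at most $w_K$. ∎

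## 3 BIC Mechanisms

### 3.1 From High Probability to Every Outcome

We design the mechanism separately for each profile of shapes $\mathbf w=(w_1,\dots,w_n)$. From here on, $w_i$ denotes agent $i$'s shape whenever the subscript is an agent.

**Definition 1 (Rules).** A *rule* maps profiles of rankings to lotteries over allocations. Its *rank matrix* $y\in\mathbb R^{n\times m}$ has entries $y_{it}=\Pr[\sigma_i(t)\in A_i]$, where the rankings are independent and uniform. A rule is *$\beta$-fair for $\mathbf w$* if it always outputs a $\beta$-MMS allocation for the valuations given by $\mathbf w$ and the rankings.

Incentives depend only on the rank matrices.

**Lemma 2.** *Let $x$ map shapes to $\mathbb R^m$, with $w\cdot x(w)\ge w\cdot x(w')$ for all shapes $w,w'$. Suppose that every $\mathbf w$ has a $\beta$-fair rule whose rank matrix has non-increasing rows of the form*
$$y_i(\mathbf w)=p_i(\mathbf w_{-i})+x(w_i).$$
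*Then there is a mechanism that guarantees $\beta$-MMS and is BIC under every neutral prior.*

*Proof.* Compute the reported shapes and rankings, relabel the goods uniformly at random, and run the rule for the reported shapes.[^1] The outcome is always $\beta$-MMS.

Fix agent $i$ and condition on $\mathbf w_{-i}$. Suppose she reports shape $w'$ and ranking $\sigma'$. After relabeling, all $n$ rankings are independent and uniform. She therefore receives $\sigma'(t)$ with probability $y_{it}(w',\mathbf w_{-i})$. These probabilities are non-increasing in $t$, so the rearrangement inequality bounds her expected value by
$$w_i\cdot y_i(w',\mathbf w_{-i})\ \le\ w_i\cdot y_i(w_i,\mathbf w_{-i}).$$
The right side is her truthful expected value. ∎

[^1]: The rules with a given rank matrix that are $\beta$-fair for $\mathbf w$ form a polytope. Choosing its point of minimum Euclidean norm, and breaking the ties in Lemma 8 lexicographically, makes the mechanism measurable.

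The next lemma removes the failure probability. It is a form of the cancellation law for convex sets [Rådström 1952]. If we can steer the rank matrix further than a repair can move it, then we can hit the target exactly.

**Lemma 3.** *Fix $\mathbf w$, $\beta\le\alpha_n$, a matrix $y^*$, a linear space $Z$ of matrices, and $0\le\varphi<\rho$. Suppose that:*

1. *the rank matrix of every $\beta$-fair rule lies in $y^*+Z$; and*
2. *for every $\Delta\in Z$ with $\|\Delta\|_\infty\le\rho$, some rule has rank matrix $y^*+\Delta$ and outputs a $\beta$-MMS allocation with probability at least $1-\varphi$.*

*Then $y^*$ is the rank matrix of a $\beta$-fair rule.*

*Proof.* The rank matrices of $\beta$-fair rules form a compact convex set $C\subseteq y^*+Z$. It is nonempty because $\beta\le\alpha_n$.

Suppose $y^*\notin C$. Then some linear functional $L$ on $Z$ has $L(c-y^*)>0$ for all $c\in C$. Scale it so that its maximum on $\{\Delta\in Z:\|\Delta\|_\infty\le1\}$ is $1$. Choose $\Delta\in Z$ with $\|\Delta\|_\infty\le\rho$ and $L(\Delta)=-\rho$.

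Take the rule given by (2), and replace each output that is not $\beta$-MMS by one that is. This yields $c\in C$ with $\|c-y^*-\Delta\|_\infty\le\varphi$. Hence $L(c-y^*)\le\varphi-\rho<0$, a contradiction. ∎

The simplest way to steer is to hold back a few goods.

**Definition 2 (Buffered procedures).** A *procedure with buffer size $h\ge1$* draws a uniformly random set $B$ of $h$ goods and allocates $M\setminus B$ using only the rankings. It is *monotone* if, under independent uniform rankings, the probability $p_{it}$ that it gives agent $i$ her rank-$t$ good is non-increasing in $t$.

**Lemma 4.** *Let $\beta\le\alpha_n$. Suppose that, for every $\mathbf w$, a monotone procedure with buffer size $h$ gives every agent $\beta$ times her MMS except with probability at most $\varphi$. If $\varphi<h/(4nm)$, then there is a mechanism that guarantees $\beta$-MMS and is BIC under every neutral prior.*

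*Proof.* Let $y^*_{it}=p_{it}+h/(nm)$ and $\rho=h/(4nm)$. Let $Z$ be the space of matrices whose entries sum to zero. The entries of $y^*$ and of every rank matrix sum to $m$, so condition (1) of Lemma 3 holds.

For condition (2), take $\Delta\in Z$ with $\|\Delta\|_\infty\le\rho$. Let $z=(m/h)\Delta$, let $\bar z_i$ be the mean of its $i$-th row, and set $d_{it}=z_{it}-\bar z_i/n$. Then $\sum_i\bar z_i=0$ and $|d_{it}|\le1/(2n)$.

Run the procedure. Then give each buffer good $j$ to agent $i$ with probability
$$\frac1n+d_{i,r_i(j)}-\frac1{n-1}\sum_{k\ne i}d_{k,r_k(j)},$$
where $r_k(j)$ is the rank of $j$ for agent $k$. These numbers are nonnegative and sum to one. This is the balancing device of d'Aspremont and Gérard-Varet [1979], used in a similar form by Ma et al. [2026].

Condition on $j=\sigma_i(t)$ lying in $B$, which has probability $h/m$. Each $r_k(j)$ with $k\ne i$ is uniform, and row $k$ of $d$ has mean $(n-1)\bar z_k/n$. So agent $i$ receives $j$ with probability
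$$\frac1n+z_{it}-\frac{\bar z_i}n-\frac1n\sum_{k\ne i}\bar z_k=\frac1n+z_{it}.$$
The rank matrix is therefore $y^*+\Delta$, and the extra goods cannot harm fairness.

By Lemma 3, every $\mathbf w$ has a $\beta$-fair rule with rank matrix $y^*$. Now apply Lemma 2 with $x=0$. ∎

### 3.2 Many Items

We first apply Lemma 4 with a fixed number of agents.

**Theorem 1.** *For every $n\ge2$, every $\gamma>0$, and all sufficiently large $m$, there is a mechanism that is BIC under every neutral prior and guarantees $\min\{\alpha_n,\,1-1/n-\gamma\}$-MMS.*

The procedure is round robin on $M\setminus B$: the agents take turns, in a fixed order, picking their highest-ranked available good. In the worst case, an agent loses her top $n-1$ goods before her first turn. With random rankings, she is unlikely to lose even her top two. The following lemma makes this precise, and is proved in Appendix A.

**Lemma 5.** *Let $a>0$, let $1\le b\le n$ be an integer, and suppose that*
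$$\theta=\frac{(h+n)(1+n/a)}m\le\frac18 .$$
*Round robin with buffer size $h$ is monotone. For every $\mathbf w$, except with probability at most $2n(4\theta)^b$, it gives every agent at least $\frac{n-b+1}{n+a}$ times her MMS.*

*Proof of Theorem 1.* Take $b=2$, $a=\gamma n$ and $h=\lceil\sqrt m\rceil$. For fixed $n$ and $\gamma$ we have $\theta=O(m^{-1/2})$, so the failure probability is $O(1/m)$. For large $m$, this is below $h/(4nm)$. Since $\frac{n-1}{n+\gamma n}\ge1-\frac1n-\gamma$, Lemma 4 applies. ∎

### 3.3 Many Agents

We now drop the assumption that goods are plentiful.

**Theorem 2.** *For all sufficiently large $n$ and every $m$, there is a mechanism that is BIC under every neutral prior and guarantees $(\alpha_n-3n^{-1/20})$-MMS.*

For the rest of this section, $n$ is sufficiently large and
$$\varepsilon=n^{-1/20},\qquad K=\lceil\sqrt n\rceil,\qquad \alpha=\min\{\alpha_n,\,1-2\varepsilon\},\qquad s=(q+1)n-m .$$
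We prove the guarantee $\alpha-\varepsilon$, which is at least $\alpha_n-3\varepsilon$.

Round robin still works when bundles are large. When they are small, a single good matters, and the right procedure depends on $s$. If $s$ is large, then any $q$ of an agent's top $K$ goods are worth her MMS, and we can use a matching.

**Definition 3 (Top-$K$ matching).** Given $N$ agents and a set $R$ of $qN$ goods, choose uniformly among the assignments of $R$ that give each agent exactly $q$ of her top $K$ goods. If there is no such assignment, the matching *fails*, and we choose uniformly among all assignments that give each agent $q$ goods.

**Lemma 6.** *Let $1\le q<n^{1/10}$ and $N\in\{n-1,n\}$, and let $R$ be independent of the $N$ agents' rankings. The top-$K$ matching is monotone and fails with probability at most $\exp(-n^{1/4})$.*

If $s$ is small, an agent with only $q$ goods may need exactly her top $q$. We therefore decide adaptively who receives only $q$.

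**Definition 4 (Serial procedure).** The buffer is a single good. Agents $1,\dots,n-1$ act in order. An agent takes her top $q$ goods if all of them are available. Otherwise she takes her $q+1$ best available goods, or all available goods if fewer remain. Agent $n$ takes the rest.

**Lemma 7.** *Let $1\le q<n^{1/10}$ and $s\le K(q+1)$. The serial procedure is monotone. For every $\mathbf w$, except with probability at most $\exp(-n^{1/4})$, it gives every agent her full MMS.*

Lemmas 6 and 7 are proved in Appendices B and C. They leave one case, which we treat in Section 3.4.

**Proposition 1.** *If $m=qn$ and $2\le q<n^{1/10}$, there is a mechanism that is BIC under every neutral prior and guarantees $(\alpha-\varepsilon)$-MMS.*

*Proof of Theorem 2.* If $m<n$, all shares are zero and any fixed allocation works. If $m=n$, any fixed perfect matching works. Let $m>n$.

**Case 1: $q\ge n^{1/10}$.** Use Lemma 5 with $h=q$, $a=\varepsilon n$ and $b=\lceil\varepsilon n\rceil$. Then
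$$\theta\le\Big(\frac1n+\frac1q\Big)\frac2\varepsilon\le4\varepsilon\le\frac18 .$$
The failure probability is at most $2n\cdot2^{-\varepsilon n}$, whereas $h/(4nm)\ge1/(8n^2)$. The fraction obtained is at least $\frac{1-\varepsilon}{1+\varepsilon}\ge\alpha$. Lemma 4 applies with $\beta=\alpha$.

In the remaining cases $q<n^{1/10}$ and $m\le2n^{1.1}$, so $\exp(-n^{1/4})<1/(4nm)$.

**Case 2: $K(q+1)<s<n$.** Use a buffer of size $m-qn\ge1$, and run the top-$K$ matching on the other goods. We have $(q+1)(n-K)=m+s-K(q+1)>m$. By Lemma 1(3), everyone receives her MMS unless the matching fails. Lemmas 6 and 4 give the guarantee $\alpha$.

**Case 3: $s\le K(q+1)$.** Lemmas 7 and 4 give the guarantee $\alpha$.

**Case 4: $s=n$.** Here $m=qn$ with $q\ge2$, and Proposition 1 applies. ∎

### 3.4 When $n$ Divides $m$

If $m=qn$ and all agents value all goods equally, everyone needs exactly $q$ goods. So there can be no buffer.

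Bundle sizes cause a second difficulty. A repair may give one agent fewer than $q$ goods and another more, and the second agent may be unable to give anything back. We must then compensate the other shapes she could have had, using goods from agents who can spare them. Those agents must be willing to reveal themselves.

The next lemma, proved in Appendix D, provides the required trade. Let $\eta=n^{-3}$.

**Lemma 8.** *Let $m=qn$ with $2\le q<n^{1/10}$. There is a map $x$ from shapes to $[-3,3]^m$ such that, for all shapes $w,w'$:*

1. *$x(w)$ is non-increasing, and $w\cdot x(w)\ge w\cdot x(w')$;*
2. *the entries of $x(w)$ sum to $0$ or to $-\eta$;*
3. *if $w[q-1]\ge\alpha\mu(w)$, the sum is $-\eta$;*
4. *if the sum is $-\eta$, then $w[q-1]\ge(\alpha-\varepsilon)\mu(w)$.*

We call an agent a *volunteer* if her sum is $-\eta$. Every agent whom a repair could leave with fewer than $q$ goods is a volunteer, and every volunteer can make do with her top $q-1$ goods.

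*Proof of Proposition 1.* Fix $\mathbf w$, and let $V$ be the set of volunteers. Write $e_t$ for the $t$-th unit vector and $\mathbf 1$ for the all-ones vector.

**Safe bundles.** Define sets of $q$ ranks by
$$S_t=\{1,\dots,q+1\}\setminus\{t\}\quad(t\le q+1),\qquad S_t=\{1,\dots,q-1\}\cup\{t\}\quad(t\ge q+2).$$
Each is worth at least $(1-1/n)\mu(w)\ge\alpha\mu(w)$ for every shape $w$.

- For $t\le q+1$, the value is at least $w_2+\dots+w_{q+1}\ge\frac q{m-1}\sum_{k\ge2}w_k$, and Lemma 1(1) applies.
- For $t\ge q+2$, the value is at least $w[q-1]+w_m\ge\mu(w)$. Indeed, in a maximin partition, either some bundle has fewer than $q$ goods, or the bundle containing the last-ranked good has exactly $q$.

Let $\kappa$ be the average of the indicator vectors $\mathbf 1_{S_t}$. Its entries are $(m-1)/m$ on ranks below $q$, then $q/m$ on ranks $q$ and $q+1$, and then $1/m$. So $\kappa$ is non-increasing.

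Any $z\in\mathbb R^m$ with zero sum can be written as $z=\sum_{t\ne q+1}c_t(\mathbf 1_{S_t}-\mathbf 1_{S_{q+1}})$. To see this, take
$$c_t=-z_t\ \ (t<q),\qquad c_q=-z_q-\sum_{t\ge q+2}z_t,\qquad c_t=z_t\ \ (t\ge q+2).$$
Here $\sum_t|c_t|\le2\|z\|_1$. Hence, if $\|z\|_1\le1/(4m)$, some lottery over the sets $S_t$ has marginals $\kappa+z$ and gives every set probability at least $1/(2m)$.

**A family of rules.** Pick a uniformly random *leader* $i$. She draws a set of ranks from a lottery with marginals $\kappa+z_i$ and takes those goods. The others divide the remaining goods by the top-$K$ matching.

A leader who is a volunteer may also make a gift. With probability $g_{ik}$, she draws $S_{q+1}$, her top $q$ goods, and hands her rank-$q$ good to agent $k$. This is possible whenever $g_{ik}\ge0$ and $g_i^{\rm out}=\sum_kg_{ik}\le1/(2m)$. Let $g_i^{\rm in}=\sum_kg_{ki}$.

Whatever set the leader draws, the goods she removes form a uniformly random $q$-set that is independent of the other rankings. So the matching's marginals do not depend on $z$ or $g$. Let $f_i$ be agent $i$'s marginals in the matching, summed over the other $n-1$ leaders. By Lemma 6, $f_i$ is non-increasing.

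A gift has a uniformly random rank for its recipient. The rank matrix therefore satisfies
$$n\,y_i=\kappa+z_i+f_i-g_i^{\rm out}e_q+\frac{g_i^{\rm in}}m\mathbf 1. \tag{1}$$
Since $(q+1)(n-K)>m$, Lemma 1(3) covers every agent other than the leader, unless the matching fails. Thus, except with probability at most $\varphi=\exp(-n^{1/4})$, the outcome is $(\alpha-\varepsilon)$-MMS. If $V=\emptyset$, it is even $\alpha$-MMS.

**The target.** Let $\tau=1/(28m^2)$, and define $y^*$ by
$$n\,y_i^*=\kappa+f_i+\tau x(w_i)+\frac{\tau\eta\,|V\setminus\{i\}|}{(n-1)m}\mathbf 1 .$$
Its rows are non-increasing and have the form required by Lemma 2, with the map $(\tau/n)x$. It remains to realize $y^*$ by an $(\alpha-\varepsilon)$-fair rule. We use Lemma 3 with $\rho=\tau\eta/(n^2m)$, which exceeds $\varphi$.

- If $V\ne\emptyset$, take $\beta=\alpha-\varepsilon$, and let $Z$ consist of the matrices whose entries sum to zero. The entries of $y^*$ sum to $m$, so condition (1) holds.
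- If $V=\emptyset$, take $\beta=\alpha$, and let $Z$ consist of the matrices whose rows each sum to zero. By Lemma 8(3), an $\alpha$-MMS allocation gives every agent at least $q$ goods, and hence exactly $q$. Each row of $y^*$ sums to $q$, so condition (1) holds again.

**Reaching nearby matrices.** Let $\Delta\in Z$ with $\|\Delta\|_\infty\le\rho$. Put $D=n\Delta$, and let $\lambda_i$ be the sum of row $i$ of $D$. Then $\sum_i\lambda_i=0$ and $|\lambda_i|\le\|D_i\|_1\le\tau\eta/n$.

If $V\ne\emptyset$, fix $i_0\in V$ and set, for $k\ne i$,
$$g_{ik}=\frac{\tau\eta}{n-1}\,\mathbb I[i\in V]+\lambda_k\,\mathbb I[i=i_0].$$
If $V=\emptyset$, set $g=0$. In that case all $\lambda_i$ vanish, and $i_0$ may be any agent. In both cases $g\ge0$, only volunteers make gifts, and
$$g_i^{\rm out}=\tau\eta\,\mathbb I[i\in V]-\lambda_i\,\mathbb I[i=i_0]\le2\tau\eta\le\frac1{2m},\qquad g_i^{\rm in}=\frac{\tau\eta\,|V\setminus\{i\}|}{n-1}+\lambda_i\,\mathbb I[i\ne i_0].$$
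Now set
$$z_i=\tau x(w_i)+D_i+g_i^{\rm out}e_q-\frac{\lambda_i\,\mathbb I[i\ne i_0]}m\mathbf 1 .$$
The entries of $z_i$ sum to zero, and $\|z_i\|_1\le3m\tau+4\tau\eta\le7m\tau=1/(4m)$. So the leader's lottery exists. Substituting into (1) gives $y=y^*+\Delta$.

This verifies condition (2) of Lemma 3. Lemmas 3 and 2 complete the proof. ∎

## 4 Pareto Optimal Mechanisms

An allocation is *Pareto optimal* if no other allocation is weakly better for all agents and strictly better for some. Our mechanisms do not have this property, and in general they cannot.

Call an allocation *$\gamma$-balanced* if, for all $i$,
$$v_i(A_i)\ge\gamma\,v_i(M)-\max_jv_{ij}.$$
Every EF1 allocation is $(1/n)$-balanced. Every $\beta$-MMS allocation with $\beta\le1$ is $(\beta/n)$-balanced, because $\mu(v)\ge v(M)/n-\max_jv_j$.

**Theorem 3.** *For every $n\ge2$, every $\gamma\in(0,1]$, and all sufficiently large $m$, there is a finitely supported neutral prior under which no randomized BIC mechanism always outputs Pareto optimal, $\gamma$-balanced allocations.*

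In the proof, one agent usually values all goods equally, and another usually values only a few. Each has a report that forces the mechanism to be generous to her, and it cannot be generous to both.

*Proof.* Let $k=\lceil2/\gamma\rceil$, $m\ge(2k+2)/\gamma$, $C=\binom mk$ and $\delta=1/(4mC)$. For a set $S$ of $k$ goods, define four valuations.

| Valuation | Each good in $S$ | Each other good |
|---|---|---|
| $F$ | $1$ | $1$ |
| $P_S$ | $1$ | $1/m$ |
| $Z_S$ | $1$ | $0$ |
| $N_S$ | $3/2$ | $1$ |

Agent 1 has valuation $F$ with probability $1-\delta$, and otherwise $P_S$ for a uniform $S$. Independently, agent 2 has $Z_S$ with probability $1-\delta$, and otherwise $N_S$, again for a uniform $S$. Any other agents value everything at zero, so Pareto optimality gives them nothing.

**Agent 2's deviation.** At $(F,N_S)$, agent 2 receives value at least $\gamma m-3/2\ge2k$, and hence at least $k$ goods. If she missed a good of $S$, she would hold a good outside $S$. Swapping the two would be a Pareto improvement. So she receives all of $S$.

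Let $\lambda_S$ be the expected number of goods of $S$ that she misses at $(F,Z_S)$. Since type $Z_S$ does not gain by reporting $N_S$,
$$(1-\delta)(k-\lambda_S)+\delta k\ge(1-\delta)k .$$
Thus $(1-\delta)\lambda_S\le\delta k$. The truthful expected value of type $F$ is therefore at most $(1-\delta)(m-k)+\delta k+\delta m$.

**Agent 1's deviation.** At $(P_S,Z_T)$, Pareto optimality gives agent 1 all of $M\setminus T$. These goods are worth less than $1$ to $P_S$ when $T=S$, whereas she must receive at least $\gamma k-1\ge1$. In that event she also receives a good of $S$.

Reporting $P_S$ thus gives type $F$ at least $(1-\delta)(m-k+1/C)$. BIC requires $(1-\delta)/C\le2\delta m=1/(2C)$, which is false. ∎

For two agents and EF1, the same proof works with $m=4$ and $k=2$. EF1 directly forces two goods for $N_S$, and a good of $S$ for $P_S$ when $T=S$.

## 5 Discussion

Under neutral priors and with many agents, exact Bayesian truthfulness costs asymptotically nothing in maximin share guarantees. Several questions remain.

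**Small instances.** Theorem 2 needs $n$ to be large, and we have not optimized its threshold or its exponent. Theorem 1 needs $m$ to be large. We do not know the best BIC guarantee when both are small, or whether the term $1-1/n$ in Theorem 1 is necessary.

**Computation.** Our theorems are existence results. The rule supplied by Lemma 3 solves a linear program over all profiles of rankings. It would be useful to compute the correction in polynomial time.

**Positive values.** Theorem 3 uses zero values and gives different agents different priors. We do not know whether BIC, Pareto optimality and EF1 are compatible under neutral priors that are strictly positive, or identical across agents.

## A Proof of Lemma 5

**Monotonicity.** Fix the buffer and the other rankings. Suppose an agent receives her rank-$(t+1)$ good $j$, and swap ranks $t$ and $t+1$ in her ranking. The process is unchanged until she first picks one of these two goods. At that moment $j$ is available, so she now takes it. The swap preserves the uniform distribution, and hence $p_{it}\ge p_{i,t+1}$.

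**Fairness.** Fix an agent with shape $w$, and put $w_k=0$ for $k>m$. Let $k_t=\lfloor b+(t-1)(n+a)\rfloor$. For each $t$ with $k_t\le m$, let $E_t$ be the event that she receives at least $t$ of her top $k_t$ goods. If all these events hold, her value is at least
$$\sum_{t\ge1}w_{k_t}\ \ge\ \frac1{n+a}\int_b^\infty w_{\lfloor\xi\rfloor}\,d\xi\ =\ \frac1{n+a}\sum_{k\ge b}w_k\ \ge\ \frac{n-b+1}{n+a}\,\mu(w).$$
The last step is Lemma 1(1).

Before her $t$-th turn, fewer than $h+tn$ goods are unavailable. If $(t-1)a\ge h+n$, then $k_t\ge h+tn$, and $E_t$ holds surely.

Otherwise $h+tn\le\theta m$. Reveal her ranking lazily: on each turn, reveal further goods until an available one appears. All previously revealed goods are unavailable. So during her first $t$ turns, each newly revealed good is unavailable with conditional probability at most $\theta$.

If $E_t$ fails, then her first $k_t$ goods are all revealed during these turns, and at least $u=k_t-t+1$ of them are unavailable when revealed. Since $n\ge2$, we have $u\ge b+t-1$ and $k_t\le2u$. Therefore
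$$\Pr[E_t\text{ fails}]\le2^{k_t}\theta^u\le(4\theta)^{b+t-1}.$$
Summing over $t$ and over the agents gives at most $2n(4\theta)^b$. ∎

## B Proof of Lemma 6

Condition on $R$. By Hall's theorem, the matching fails only if, for some $a\in\{1,\dots,N\}$, there are $a$ agents whose top $K$ goods all avoid a set $Y\subseteq R$ of size $q(N-a)+1$.

Let $g=\min\{a,\,N-a+1\}$. There are at most $n^g$ choices of the agents and at most $m^{qg}$ choices of $Y$. Also $a|Y|\ge gN/2$. A fixed choice has probability at most
$$(1-|Y|/m)^{Ka}\le\exp\big(-gKN/(2m)\big)\le\exp\big(-gn^{0.4}/5\big),$$
where we used $m\le2qn$. The failure probability is thus at most
$$\sum_{a=1}^N\big(n\,m^qe^{-n^{0.4}/5}\big)^{g}\le\exp(-n^{1/4})$$
for large $n$, since $q\ln m=O(n^{0.1}\log n)$.

The matching depends only on the top-$K$ sets. So an agent's marginals take one value on the ranks up to $K$, and another on the remaining ranks. With $\varphi=\exp(-n^{1/4})$, the first is at least $(1-\varphi)q/K$ and the second is at most $\varphi$. This gives monotonicity. ∎

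## C Proof of Lemma 7

**Monotonicity.** The set available to an agent does not depend on her own ranking. Agent $n$'s marginals are therefore constant.

Suppose another agent receives her rank-$(t+1)$ good, and move it to rank $t$. If $t\le q$, it is now an available good among her top $q$, so she takes it. If $t>q$, her top $q$ goods are unchanged, and she still takes it among her $q+1$ best available goods. As in Appendix A, this gives monotonicity.

**Fairness.** Let $\ell=\lfloor n/(8q)\rfloor$. When any of the first $\ell$ agents acts, at most $2q\ell\le n/4$ goods are unavailable. Given the past, her top $q$ goods are all available with probability at least $1-qn/(4m)\ge3/4$. By Hoeffding's inequality, except with probability at most $e^{-\ell/8}$, at least $\ell/2$ of these agents take only $q$ goods.

In that event, every later agent faces at least
$$m-1-(q+1)(n-1)+\ell/2=\ell/2+q-s\ge\ell/4$$
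available goods, because $s=O(n^{0.6})$ and $\ell\ge n^{0.9}/9$. The first $\ell$ agents always face at least $\ell/4$ available goods.

Condition on an available set of at least this size. The number of available goods among the agent's top $K$ is hypergeometric, with mean at least
$$\frac{K\ell}{4m}\ge\frac K{72q^2}\ge\frac{n^{0.3}}{72}\ge2(q+1).$$
By the Chernoff bound, it is below $q+1$ with probability at most $\exp(-n^{0.3}/576)$.

A union bound shows that, except with probability at most $\exp(-n^{1/4})$, each agent receives either her top $q$ goods or at least $q+1$ of her top $K$. Since $(q+2)(n-K)>m$, parts (2) and (3) of Lemma 1 show that both are worth her MMS. ∎

## D Proof of Lemma 8

If $\alpha-\varepsilon\le1-1/q$, take $x(w)=-(\eta/m)\mathbf 1$ for all $w$. Properties (1)–(3) are immediate, and (4) follows from $w[q-1]\ge(1-1/q)w[q]$ and Lemma 1(2). From now on, assume $\alpha-\varepsilon>1-1/q$.

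**The menu.** For a shape $w$, write $\bar w$ for its mean and $w^\circ=w-\bar w\mathbf 1$. Norms without a subscript are Euclidean. Let
$$\mathcal F=\{\text{shapes }u:\ u_1=1,\ \ u[q-1]\ge\alpha\mu(u)\}.$$
This set is compact and contains $(1,0,\dots,0)$. For $u\in\mathcal F$ we have $q-1\ge\alpha\mu(u)\ge\alpha qu_m$. Hence $u_m\le1-\varepsilon$ and $\|u^\circ\|\ge\varepsilon/2$. Define
$$\gamma_u=\frac{\eta\bar u}{\|u^\circ\|}\le1,\qquad x_u=(1+\gamma_u)\frac{u^\circ}{\|u^\circ\|}-\frac\eta m\mathbf 1 .$$

The menu consists of the vectors $x_u$ and all zero-sum vectors of norm at most $1$. The best zero-sum option for $w$ is worth $\|w^\circ\|$.

If $\max_uw\cdot x_u\ge\|w^\circ\|$, let $x(w)$ be a maximizing $x_u$. Otherwise let $x(w)=w^\circ/\|w^\circ\|$, or $0$ if $w^\circ=0$. Then $x(w)$ is a best option for $w$, it is non-increasing, and its entries lie in $[-3,3]$. This gives (1) and (2).

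For (3), note that $u\cdot x_u=\|u^\circ\|$ for $u\in\mathcal F$. If $w\ne0$ and $w[q-1]\ge\alpha\mu(w)$, then $w/w_1\in\mathcal F$, so $w$ selects some $x_u$. The shape $w=0$ also selects one.

**Proof of (4).** The case $w=0$ is trivial, so suppose $w\ne0$ and $w\cdot x_u\ge\|w^\circ\|$ for some $u\in\mathcal F$. Then $w^\circ\ne0$, since otherwise $w\cdot x_u=-\eta\bar w<0$.

Rescale $w$ so that $\|w^\circ\|=\|u^\circ\|=\lambda$, where $\lambda\le\sqrt m$. Let $c=w^\circ\cdot u^\circ/\lambda^2\le1$. Our assumption reads
$$(1+\gamma_u)\lambda c-\eta\bar w\ge\lambda .$$
It has two consequences. First, $\eta\bar w\le\gamma_u\lambda=\eta\bar u$, so $t=\bar u-\bar w\ge0$. Second, $c\ge1-\gamma_u$, so
$$\|u^\circ-w^\circ\|^2\le2\gamma_u\lambda^2=2\eta\bar u\lambda\le2\eta\sqrt m .$$
Since $m\le n^{1.1}$ and $\eta=n^{-3}$, it follows that
$$\delta:=\|u-(w+t\mathbf 1)\|_1\le\sqrt{2\eta}\;m^{3/4}\le\varepsilon/4 .$$

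Suppose, for a contradiction, that $w[q-1]<(\alpha-\varepsilon)\mu(w)$. Then every bundle in a maximin partition of $w$ has at least $q$ goods, and hence exactly $q$. Put $\Lambda=\mu(w)+qt$. The same partition shows that $\mu(u)\ge\Lambda-\delta$. On the other hand, since $q-1<(\alpha-\varepsilon)q$,
$$u[q-1]\le w[q-1]+(q-1)t+\delta\le(\alpha-\varepsilon)\Lambda+\delta .$$
Combining these bounds with $u[q-1]\ge\alpha\mu(u)$ gives $\varepsilon\Lambda\le2\delta$, so $\Lambda\le1/2$. But then $1=u_1\le u[q-1]\le\Lambda+\delta<1$, a contradiction. ∎
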